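# Willmore minimizers of small area and arbitrary genus in Riemannian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lamm and Metzger proved that in a closed Riemannian three-manifold the Willmore functional has a spherical minimizer of every small prescribed area, and that these spheres concentrate at maxima of the scalar curvature. We treat every genus and every ambient dimension. Under an explicit generic curvature condition, smooth embedded minimizers of each genus exist for all small areas. For an arbitrary metric they exist unless all minimizing spheres of the same area are totally umbilic, and an example shows that existence can fail. We also determine the first-order energy expansion and the concentration points. For tori in three-manifolds these are governed by the scalar curvature minus the lowest Ricci eigenvalue.

## 1. Introduction

Let $(M^n,g)$ be a closed connected Riemannian manifold, $n\ge3$. Unless stated otherwise, surfaces are closed, connected and orientable. For an immersion $f$ with second fundamental form $A$ and mean curvature vector $H=\operatorname{tr}A$, let $|f|$ be its area and put
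$$W(f)=\frac14\int|H|^2\,d\mu,\qquad w_p(a)=\inf\{W(f): f \text{ a smooth immersion of genus } p,\ |f|=a\}.$$
Let $\beta_p$ be the infimum of $W$ over genus $p$ immersions into $\mathbb R^n$, and let $\mathcal M_p$ be the set of surfaces attaining it.

### Previous results

*Genus zero.* For $n=3$, Lamm and Metzger [LM] proved that $w_0(a)$ is attained for small $a$, and that the minimizers concentrate at maxima of the scalar curvature $\mathrm{Sc}$. Existence for all $n$ is due to Chen–Li [CL] and Mondino–Rivière [MR]. Concentration of critical spheres and local foliations in dimension three were studied in [LaMo, LMS, IMM3].

*Genus one.* For $n=3$, Ikoma, Malchiodi and Mondino [IMM1, IMM2] constructed area-constrained Willmore tori of small area under generic curvature conditions. Their tori come from a finite-dimensional reduction, which uses the nondegeneracy of the Clifford torus. They are not shown to minimize among all tori.

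*Higher genus.* In $\mathbb R^n$, minimizers exist by Simon [S] and Bauer–Kuwert [BK]. In manifolds, Chen and Li [CL] found possibly branched minimizers in incompressible classes with area near the least area, and under assumed Douglas-type inequalities.

To our knowledge, the small-area minimization problem in general curved manifolds was open for every $p\ge1$. The difficulty is that the handles of a minimizing sequence can shrink to a point.

### New results

Let $K(T)$ denote the sectional curvature of a plane $T$. Let $\mathcal G$ be the bundle of three-dimensional subspaces $V\subset T_xM$, and let $\kappa(V)$ be the mean of $K$ over the planes in $V$. Call $V$ *isotropic* if $K$ is constant on these planes. Consider the condition

$$(*)\qquad \text{some maximum point of }\kappa:\mathcal G\to\mathbb R\text{ is not isotropic.}$$

For $n=3$ it says that $\mathrm{Ric}$ is not a multiple of $g$ at some maximum point of $\mathrm{Sc}$.

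**Theorem 1 (existence).** *For every $p\ge0$ there is $a_p=a_p(M,g)>0$ such that the following hold for $0<a<a_p$.*

*(a) If $(*)$ holds, then $w_p(a)$ is attained by a smooth embedded surface.*

*(b) For any metric,*
$$w_p(a)\le w_0(a)+\beta_p-4\pi. \tag{1}$$
*If $w_p(a)$ is not attained by a smooth embedded surface, then $p\geq1$, equality holds in (1), and every minimizing sphere of area $a$ is totally umbilic.*

*Moreover, $(*)$ holds on a $C^2$-open set of metrics that is $C^\infty$-dense in every conformal class.*

For an algebraic curvature tensor $R$ on a Euclidean space, with the convention $R(e_1,e_2,e_1,e_2)=K(e_1\wedge e_2)$, put $h_R(y)=-\frac13R(\cdot,y,\cdot,y)$. With $\delta$ the Euclidean metric, define
$$\mathcal K_R(\Sigma)=-\frac1{|\Sigma|}\frac{d}{dt}\Big|_{t=0}W_{\delta+th_R}(\Sigma),\qquad \theta_p=\sup_{x\in M}\ \sup_{\Sigma\in\mathcal M_p(T_xM)}\mathcal K_{R_x}(\Sigma).$$

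**Theorem 2 (asymptotics).**

*(a) For every metric and every $p\geq0$, $\ w_p(a)=\beta_p-\theta_pa+o(a)$ as $a\to0$.*

*(b) $\theta_0=\max\kappa$ and $\theta_p\ge\theta_0$. Under $(*)$, $\theta_p>\theta_0$ for all $p\ge1$.*

*(c) Suppose $p=0$ or $\theta_p>\theta_0$. Then smooth embedded minimizers exist for all small $a$. Let $\Sigma_k$ be minimizers with areas $a_k\to0$. Along a subsequence there are points $x_k\to x$ such that $a_k^{-1/2}\exp_{x_k}^{-1}\Sigma_k$ converges, as varifolds and in Hausdorff distance, to some $\Sigma_\infty\in\mathcal M_p(T_xM)$ with $\mathcal K_{R_x}(\Sigma_\infty)=\theta_p$.*

For $p=0$ the limit is a round sphere in a three-plane maximizing $\kappa$. When $n=3$ this is the concentration law of [LM].

**Theorem 3 (dimension three).** *Let $n=3$, and let $\lambda_1$ be the lowest eigenvalue of $\mathrm{Ric}$.*

*(a) $w_1(a)=2\pi^2-\frac a4\max(\mathrm{Sc}-\lambda_1)+o(a)$.*

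*(b) If $3\max(\mathrm{Sc}-\lambda_1)>2\max \mathrm{Sc}$, then minimizing tori exist for all small areas. They concentrate at maxima of $\mathrm{Sc}-\lambda_1$. Every limit $\Sigma_\infty$ is a torus of revolution with ratio of radii $\sqrt2$, whose axis is a $\lambda_1$-eigendirection.*

*(c) Minimizers of each genus exist for all small areas if $\mathrm{Sc}$ is constant, or if the Cotton tensor is nonzero at all maxima of $\mathrm{Sc}$.*

The hypothesis of (b) is one of those under which [IMM1] obtains critical tori.

**Theorem 4 (some hypothesis is needed).** *Every closed hyperbolic three-manifold carries smooth metrics, arbitrarily $C^\infty$-close to the hyperbolic one, for which $w_1(a_k)$ is not attained along a sequence $a_k\to0$.*

The proofs of Theorems 1 and 2 use no classification or nondegeneracy of the Euclidean minimizers of positive genus. We do not claim that $a_p$ is independent of $p$.

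## 2. Preliminaries

Embed $M$ isometrically in $\mathbb R^N$, with second fundamental form $\mathrm{II}$. Write $W_e$ for the Willmore energy in a Euclidean space, and $T$ for the tangent plane of a surface. For a surface in $M$,
$$W_e=W+\frac14\int|\operatorname{tr}_T\mathrm{II}|^2d\mu. \tag{2}$$
By the Gauss equation and Gauss–Bonnet,
$$W+\int K(T)\,d\mu=\frac12\int|A^\circ|^2d\mu+2\pi\chi. \tag{3}$$
The right side of (3) is invariant under conformal changes of $g$.

A *weak immersion* is a $W^{2,2}$ map with $C^{-1}|\xi|\le|df(\xi)|\le C|\xi|$ almost everywhere. A sequence converges *tamely* on an open set if it converges weakly in $W^{2,2}_{loc}$ and these bounds hold uniformly on compact subsets. On compact subsets, integrals of continuous functions of position and tangent plane then converge, and $W_e$ and $\int|A|^2$ are lower semicontinuous. Lengths of fixed smooth curves converge, by compactness of the trace.

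We use the following published results.

**(F1)** [S, BK, KL] We have $\beta_0=4\pi$, and $\mathcal M_0$ consists of the round spheres. For all $p$, $\beta_p<8\pi$, and $\mathcal M_p$ is a nonempty set of smooth embedded surfaces. There is $\Lambda_p\in(\beta_p,8\pi)$ such that the conformal classes of genus $p$ immersions into $\mathbb R^n$ with $W_e\le\Lambda_p$ lie in a compact subset of moduli space. The last assertion combines [KL, §5] with the strict inequality of [BK].

**(F2)** [S, §1] A closed surface in $\mathbb R^N$ with $W_e\le8\pi$ has area at most $Cr^2$ in each ball of radius $r$, and diameter at most $C|\Sigma|^{1/2}$. In a unit ball centred on the surface, the sum of its area and its energy is at least $c>0$.

**(F3)** [KL, §4, proof of Proposition 4.1 and its version for varying metrics] Let $X$ be a closed surface or $\mathbb R^2$, and let metrics $\gamma_k\to\gamma$ converge locally smoothly. Let $F_k$ be immersions of an exhaustion of $X$ into $\mathbb R^N$, with induced metrics $e^{2u_k}\gamma_k$. Suppose $\int|A_k|^2\le C$ and $du_k$ is bounded in $L^1_{loc}$. Along a subsequence there are a finite set $Z$ and constants $c_k$ such that, for $z_*\notin Z$, the maps $e^{-c_k}(F_k-F_k(z_*))$ converge tamely on $X\setminus Z$ to a $\gamma$-conformal map. This rests on the estimates of Müller–Šverák and Hélein.

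For closed $X$ the bound on $du_k$ is automatic: the Liouville equation and the Green function give
$$\int_{D_r(z)}|du_k|\le Cr\quad\text{for all }\gamma_k\text{-discs }D_r(z). \tag{4}$$

**(F4)** [KL, §§2–3] Let $F$ be a locally weak conformal immersion of a finitely punctured closed Riemann surface into $\mathbb R^N$. Suppose it has finite area, finite $\int|A|^2$, and $W_e<8\pi$. Then $F$ extends to an injective weak immersion of the closed surface, and $W_e(F)\geq4\pi$. If $I_y$ is the inversion in the unit sphere about $y$, then $W_e(I_y\circ F)=W_e(F)-4\pi\,\#F^{-1}(y)$.

**(F5)** [MR, Theorem I.2 and the remarks following it] A conformal weak immersion into a Riemannian manifold that is critical for $W-\lambda\,\mathrm{Area}$, with $\lambda\in\mathbb R$, is smooth.

**Lemma 5.** *A weak immersion of genus $p$ into $\mathbb R^n$ has $W_e\ge\beta_p$. A weak immersion $f$ of genus $p$ into $M$ with sufficiently small diameter has $W(f)\ge w_p(|f|)$. In either case a conformal weak immersion attaining equality is smooth.*

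*Proof.* We use the Schoen–Uhlenbeck mollification argument. By the Poincaré inequality, the mean oscillation of $df$ on discs of radius $r$ tends to zero uniformly as $r\to0$. Hence mollifications of $f$, projected to $M$, are immersions with uniform bounds. They converge in $W^{2,2}$, so their areas and energies converge.

In a small normal coordinate ball, dilation increases area at a positive rate. Dilations with factors tending to $1$ therefore restore the area exactly. This proves the inequalities.

In the case of equality, $f$ minimizes among nearby weak immersions of the same area, and the differential of the area is nonzero. The Lagrange multiplier rule and (F5) apply. ∎

The next lemma is the standard boundary version of the Li–Yau inequality.

**Lemma 6.** *Let $\Omega$ be a compact subsurface of a smooth closed surface in $\mathbb R^N$ with $W_e\leq8\pi$. Suppose $\partial\Omega$ has $l\geq1$ components of total length $L$, and $W_e(\Omega)\le4\pi-\eta$ with $\eta>0$. Then $\Omega$ lies within distance $2L/\eta$ of $\partial\Omega$, and $|\Omega|\le C(\eta,l)L^2$.*

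*Proof.* Place the origin at a point of $\Omega$ at distance $d>0$ from $\partial\Omega$. The field $Y=y/|y|^2$ has tangential divergence $2|Y^\perp|^2$. The divergence theorem outside a shrinking ball about the origin gives
$$2\pi\le \frac Ld+\int_\Omega\big(-\langle H,Y\rangle-2|Y^\perp|^2\big)\le\frac Ld+\frac12W_e(\Omega).$$
So $d\le2L/\eta$. The area bound follows from (F2). ∎

We now compare metrics. For a metric $\gamma$ on a Euclidean domain, the mean curvature vector is the $\gamma$-normal part of $\bar\gamma^{ij}(A_{ij}+\Gamma(e_i,e_j))$. Here $A$ and the orthonormal tangent frame $e_i$ are Euclidean, $\bar\gamma=\gamma|_T$, and $\Gamma$ denotes the Christoffel symbols of $\gamma$. Thus the Willmore density is a quadratic form in $(A,\Gamma)$, with coefficients smooth in $(\gamma,T)$. Its derivative at $\delta$ in the direction $h$ is
$$q_h=\tfrac14\Big[h(H,H)+\tfrac12|H|^2h_{ii}-2h_{ij}\langle A_{ij},H\rangle+2(D_{e_i}h)(e_i,H)-(D_Hh)(e_i,e_i)\Big]. \tag{5}$$
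Write $q_R=q_{h_R}$. Then $\mathcal K_R(\Sigma)=-|\Sigma|^{-1}\int_\Sigma q_R$, and
$$|q_R|\le C\big(|y|^2|A|+|y|\big)|H|. \tag{6}$$

In normal coordinates $g=\delta+h_{R_x}+O(|y|^3)$. So if $\phi$ is a surface in a fixed ball of $T_xM$, with area and $\int|A|^2$ bounded, then
$$|\exp_x(s\phi)|=s^2|\phi|+O(s^4),\qquad W(\exp_x(s\phi))=W_e(\phi)+s^2\int_\phi q_{R_x}+O(s^3). \tag{7}$$
The errors are uniform under these bounds.

If $\Sigma\in\mathcal M_p$, then $\Sigma$ is critical for $W_e$, so
$$\int_\Sigma q_{L_Y\delta}=0\quad\text{for every smooth vector field }Y. \tag{8}$$
Translating $h_R$ changes it by a tensor with affine coefficients, and every such tensor has the form $L_Y\delta$. Thus $\mathcal K_R$ is translation invariant on $\mathcal M_p$. It is also scale invariant. By (F2), (3) and (6), $\theta_p$ is finite. Applying (7) to elements of $\mathcal M_p$ gives
$$w_p(a)\le\beta_p-\theta_pa+o(a). \tag{9}$$

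## 3. Compactness

Fix $p$ and a small $\eta_p>0$. Call a smooth genus $p$ immersion $f$ into $M$ *admissible* if $a=|f|\le\eta_p$ and $W(f)\le\beta_p+\eta_p$. By (2), (3) and (F2), it then satisfies
$$W_e(f)\le\Lambda_p,\qquad \int|A|^2\le C,\qquad \operatorname{diam}f\le C\sqrt a.$$
By (7), its image in normal coordinates centred on the surface also has Euclidean energy at most $\Lambda_p$. The metrics induced by $g$ and by these coordinates are uniformly bi-Lipschitz, so their Teichmüller distance is bounded. By (F1), the conformal classes of admissible immersions lie in a compact subset of moduli space.

**Proposition 7.** *Let $f_k:\Sigma\to M$ be admissible, with areas $a_k\to a\ge0$. Along a subsequence there are points $x_k\in f_k(\Sigma)$, $x_k\to x$, such that $F_k=a_k^{-1/2}(f_k-x_k)$ has the following properties. Put $M_\infty=a^{-1/2}(M-x)$ if $a>0$, and $M_\infty=T_xM$ if $a=0$.*

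*(a) $F_k$ converges, as varifolds and in Hausdorff distance, to an injective conformal weak immersion $F:\Sigma'\to M_\infty$ of a closed surface, with $|F|=1$. There are a finite set $Z'$ and embeddings $\iota_k$ of an exhaustion of $\Sigma'\setminus Z'$ into $\Sigma$ such that $F_k\circ\iota_k\to F$ tamely on $\Sigma'\setminus Z'$.*

*(b) The energy measures $(F_k)_*(\frac14|H_k|^2\mu_k)$, computed in $\mathbb R^N$, converge to a measure $\omega\ge\omega_F+m\delta_0$. Here $\omega_F$ is the energy measure of $F$, and either*

- *(i) $\Sigma'$ has genus $p$ and $m=0$, or*
- *(ii) $p\ge1$, $\Sigma'$ is a sphere, and $m=\beta_p-4\pi$.*

*Proof.* We pass to subsequences freely. After reparametrization, the $f_k$ are conformal for metrics $\gamma_k$ converging smoothly on $\Sigma$. Apply (F3) to $a_k^{-1/2}f_k$ to obtain $Z,c_k,z_*$, and set $x_k=f_k(z_*)$. Since $|F_k|=1$, the $c_k$ are bounded above.

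*Step 1: the limit.* If $c_k$ is bounded, then $F_k$ converges tamely on $\Sigma\setminus Z$. Take $\Sigma'=\Sigma$, $Z'=Z$, $\iota_k=\mathrm{id}$, and extend the limit by (F4).

Suppose instead that $c_k\to-\infty$. Then $F_k\to0$ locally uniformly off $Z$, and all the area concentrates on $Z$. Put $\alpha=1/(2\#Z)$. Let $r_k$ be the least radius for which some $\gamma_k$-disc $D_{r_k}(z_k)$ has $F_k$-area $\alpha$. Then $r_k\to0$, and $z_k$ tends to a point of $Z$.

Put $\iota_k(z)=\exp^{\gamma_k}_{z_k}(r_kz)$. The estimate (4) is scale invariant, so (F3) applies to $F_k\circ\iota_k$ on $\mathbb R^2$. It yields a finite set $Z_1$ and constants $c_k'$, again bounded above.

Suppose $c_k'\to-\infty$. Then a positive amount of area concentrates at some point of $Z_1$. Take a circle of radius less than $1/2$ about that point, avoiding $Z_1$. Its image has length tending to zero. It separates $\Sigma$ into two parts whose areas are bounded below; the outer part has area at least $1-\alpha$ by the choice of $r_k$. One of the two parts has energy at most $\Lambda_p/2<4\pi$. This contradicts Lemma 6.

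Hence $c_k'$ is bounded. The $F_k$ are uniformly bounded, so $F_k\circ\iota_k$ converges tamely off $Z_1$. By (F4) the limit $F$ extends to $\Sigma'=S^2$. Put $Z'=Z_1\cup\{\infty\}$.

*Step 2: no area is lost.* In either case, let $X_\rho$ be $\Sigma'$ with the open $\rho$-discs about $Z'$ removed, and let $\Omega_{k,\rho}$ be the closure of $\Sigma\setminus\iota_k(X_\rho)$. Since $W_e(F)\ge4\pi$ and $\Lambda_p<8\pi$, there is $\eta>0$ such that
$$W_e(F_k;\Omega_{k,\rho})\le4\pi-\eta$$
for all small $\rho$ and all $k\geq k(\rho)$. As $F$ is Lipschitz, the boundary of $\Omega_{k,\rho}$ has length at most $C\rho$ for large $k$. By Lemma 6, $F_k(\Omega_{k,\rho})$ has area at most $C\rho^2$ and lies within $C\rho$ of $F(Z')$. This proves (a). Lower semicontinuity gives $\omega\ge\omega_F$.

*Step 3: the energy of the lost handles.* It remains to treat the case $p\ge1$, $c_k\to-\infty$. The maps $G_k=e^{-c_k}F_k$ converge tamely on $\Sigma\setminus Z$ to a map $G$. Since $e^{-c_k}a_k^{-1/2}\to\infty$, this map takes values in $T_xM$.

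We claim that, along a subsequence, some $y\in T_xM$ has distance at least $1$ from every $G_k(\Sigma)$. We use a counting argument of Kuwert and Schätzle, as in [KL]. The ball of radius $L$ in $T_xM$ contains $cL^3$ points with mutual distances at least $4$. If all of them were within distance $1$ of $G_k(\Sigma)$, then (F2) would give $cL^3\le C(L^2+1)$. This fails for large $L$, and the claim follows.

The surfaces $I_y\circ G_k$ lie in a unit ball and have energy at most $\Lambda_p$. Their areas and $\int|A|^2$ are therefore bounded. By (F4), $I_y\circ G$ extends to an injective weak immersion of $\Sigma$ into $T_xM$. Its energy is at least $\beta_p$ by Lemma 5. Inverting back gives $W_e(G)\ge\beta_p-4\pi$.

On compact subsets of $\Sigma\setminus Z$, the maps $F_k$ tend to $0$ and have the same energy as $G_k$. Hence $\omega(\{0\})\ge\beta_p-4\pi$. Since $\omega_F$ has no atoms, (b) follows. ∎

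**Corollary 8.** *For small $a$, the infimum $w_p(a)$ is attained by a smooth embedded surface if $p=0$, or if $w_p(a)<w_0(a)+\beta_p-4\pi$.*

*Proof.* By (9), a minimizing sequence is eventually admissible. Apply Proposition 7 and put $f=x+\sqrt aF$. The last term of (2) is continuous under varifold convergence, so $|f|=a$ and $w_p(a)\ge W(f)+m$.

In case (ii), Lemma 5 would give $w_p(a)\ge w_0(a)+\beta_p-4\pi$. So case (i) holds. By Lemma 5, $f$ is a smooth minimizer, and it is injective. ∎

## 4. Attaching a small handle

Let $p\ge1$. An element of $\mathcal M_p$ has a non-umbilic point. The mean curvature sphere at that point is not contained in the surface. Send one of its points off the surface to infinity by a Möbius transformation. After a rigid motion we obtain $\Sigma_*\in\mathcal M_p$ which near $0$ is the graph over $\mathbb R^2$ of
$$v(z)=P(z)+O(|z|^3). \tag{10}$$
Here $P:\mathbb R^2\to\mathbb R^{n-2}$ is a **nonzero harmonic** quadratic form. We may still move $\Sigma_*$ by $O(2)\times O(n-2)$.

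Let $I=I_0$. The surface $\widehat\Sigma=I(\Sigma_*\setminus\{0\})$ has energy $\beta_p-4\pi$. From $I(z,v)=(z,v)/(|z|^2+|v|^2)$ we see that, outside a compact set, it is the graph of a function $\hat v$ with
$$\big|D^j\big(\hat v-P/|z|^2\big)\big|\le C|z|^{-1-j},\qquad j\le2.$$

The next result adapts the connected sum of Kusner [Ku] and Bauer–Kuwert [BK] to a curved ambient space. Mondino and Scharrer [MS] combined that construction with an isoperimetric constraint in $\mathbb R^3$. We use cutoffs at two separated scales in place of biharmonic interpolation.

**Proposition 9.** *Let $S\subset M$ be a smooth embedded sphere of area $a$ with $H\not\equiv0$, and let $p\geq1$. Then $w_p(a)\le W(S)+\beta_p-4\pi$. The inequality is strict if $S$ is not totally umbilic.*

*Proof.* In normal coordinates at a point $x\in S$, write $S$ locally as the graph of $s(z)=Q(z)+O(|z|^3)$, with $Q$ quadratic. Let $Q^\circ$ be the harmonic part of $Q$. It is nonzero exactly when $x$ is not umbilic.

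Fix a smooth radial function $\chi$ with $\chi=0$ for $|z|\le1$ and $\chi=1$ for $|z|\ge2$. Put
$$t=|z|,\qquad r=\varepsilon^{3/5},\qquad\rho=\varepsilon^{2/5},\qquad \hat v_\varepsilon(z)=\varepsilon \hat v(z/\varepsilon),$$
$$U_1=\chi(z/r)s,\qquad U_2=(1-\chi(z/\rho))\hat v_\varepsilon,\qquad U=U_1+U_2.$$
Form a smooth genus $p$ surface $S_\varepsilon$ from three pieces:

- $S$ without its graph over $\{t\le2\rho\}$;
- the graph of $U$ over $\mathcal A=\{r\le t\le2\rho\}$;
- $\varepsilon\widehat\Sigma$ without its graph over $\{t\ge r\}$.

On $\mathcal A$ we have $|D^jU|\le C(t^2+\varepsilon)t^{-j}$ for $j\leq2$. Also $g-\delta=O(|y|^2)$ and $\Gamma=O(|y|)$. So the Willmore density of the graph differs from $\frac14|\Delta U|^2$ by at most
$$C\big[(|DU|^2+t^2)|D^2U|^2+t|D^2U|+t^2\big].$$
The integral of this over $\mathcal A$ is
$$O\big(\rho^3+\varepsilon^4r^{-4}+\varepsilon\rho+\varepsilon^2|\log\varepsilon|\big)=O(\varepsilon^{6/5}).$$

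The disc removed from $S$ has energy $\frac14\int_{\mathcal A}|\Delta U_1|^2+O(r^2+\rho^3)$.

The inner piece lies in a ball of radius $2r$, has area $O(r^2)$, and has bounded $\int|A|^2$. Its energies for $g$ and for $\delta$ therefore differ by $O(r^2)$. Its Euclidean energy is
$$\beta_p-4\pi-\frac14\int_{t>r}|\Delta \hat v_\varepsilon|^2+O(\varepsilon^4r^{-4}),$$
and $\int_{t>r}|\Delta \hat v_\varepsilon|^2=\int_{\mathcal A}|\Delta U_2|^2+O(\varepsilon^2\rho^{-2})$. Adding the three contributions,
$$W(S_\varepsilon)=W(S)+\beta_p-4\pi+\frac12\int_{\mathcal A}\langle\Delta U_1,\Delta U_2\rangle+O(\varepsilon^{6/5}).$$

In the cross term, replacing $s$ by $Q$ and $\hat v_\varepsilon$ by $\varepsilon P/t^2$ costs $O(\varepsilon\rho+\varepsilon^2/r)=O(\varepsilon^{7/5})$. The radial part of $Q$ then drops out on integrating over the angle $\vartheta$.

The function $\Delta(\chi(z/r)Q^\circ)$ is supported in $\{r\le t\le2r\}$. There $\zeta=\Delta(P/t^2)=-4P/t^4$ is harmonic. By Green's formula the cross term is, up to the errors above,
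$$\frac\varepsilon2\int_{t=2r}\big(\langle\partial_tQ^\circ,\zeta\rangle-\langle Q^\circ,\partial_t\zeta\rangle\big)=-8\varepsilon\int_{S^1}\langle P,Q^\circ\rangle\,d\vartheta.$$

The area density on $\mathcal A$ is $1+O(|DU|^2+t^2)$, so
$$|S_\varepsilon|-a=O(r^2+\rho^4+\varepsilon^2|\log\varepsilon|)=O(\varepsilon^{6/5}).$$
Since $H\not\equiv0$, some fixed variation of $S$ supported away from $x$ changes the area to first order. Using it to restore the area costs $O(\varepsilon^{6/5})$ in energy. Thus
$$w_p(a)\le W(S)+\beta_p-4\pi-8\varepsilon\int_{S^1}\langle P,Q^\circ\rangle\,d\vartheta+O(\varepsilon^{6/5}).$$
Letting $\varepsilon\to0$ proves the weak inequality.

Suppose $Q^\circ\ne0$. After rotating $\Sigma_*$ in $\mathbb R^2$, some component of $P$ is not $L^2(S^1)$-orthogonal to some component of $Q^\circ$. Orthogonal matrices span all matrices, so some element of $O(n-2)$ makes the integral nonzero. Replacing $P$ by $-P$ if necessary makes it positive. A small $\varepsilon$ now gives strict inequality. ∎

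**Proof of Theorem 1(b).** By Corollary 8, minimizing spheres exist for small $a$. By (7) and (9) their energy is close to $4\pi$. They are therefore embedded and not minimal surfaces. Apply Proposition 9 to them, and then Corollary 8. ∎

## 5. The functional $\mathcal K_R$

For a symmetric bilinear form $B$, let $R_B$ be the curvature tensor with sectional curvatures $K(T)=\operatorname{tr}_TB$. In dimension three every curvature tensor has this form.

**Lemma 10.** *For $\Sigma\in\mathcal M_p$,*
$$\mathcal K_{R_B}(\Sigma)=\frac1{|\Sigma|}\int_\Sigma\operatorname{tr}_TB.$$
*For any $R$, and any round sphere $S$ in a three-dimensional subspace $V$, we have $\mathcal K_R(S)=\kappa(V)$.*

*Proof.* We have
$$-3h_{R_B}=|y|^2B+B(y,y)\delta-By\otimes y-y\otimes By.$$
Differentiation shows that
$$h_{R_B}=-B(y,y)\delta+L_Y\delta,\qquad Y=\tfrac13B(y,y)y-\tfrac16|y|^2By.$$
By (5), the first term contributes the density $\langle H,By\rangle$, whose integral is $-\int\operatorname{tr}_TB$. The second contributes nothing, by (8). This proves the formula.

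For a surface in $V$, (5) involves only the restriction of $R$ to $V$. The second assertion therefore follows from the first, applied in $V$. ∎

The next proposition is the key strict inequality. For the Clifford torus in dimension three, a first-order term involving a difference of Ricci eigenvalues was found by explicit computation in [IMM2]. We show that it needs only one non-umbilic point.

**Proposition 11.** *Let $p\ge1$, let $R$ be a curvature tensor on $\mathbb R^n$, and let $V$ be a three-dimensional subspace. Then $\sup_{\mathcal M_p}\mathcal K_R\ge\kappa(V)$. The inequality is strict if $V$ is not isotropic.*

*Proof.* On planes in $V$ write $K(T)=\kappa+\operatorname{tr}_TB$, where $\kappa=\kappa(V)$ and $B$ is trace-free on $V$. Choose an orthonormal eigenbasis $e_1,e_2,e_3$ of $B$, with eigenvalues $b_i$ and with $b_1<b_2$ if $B\ne0$. Extend $B$ by zero on $V^\perp$. Then
$$R=R_{B+\kappa\delta/2}+R',\qquad R'|_V=0.$$

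Position the surface $\Sigma_*$ of (10) so that $\mathbb R^2=\operatorname{span}(e_1,e_2)$ and
$$\langle P(z),e_3\rangle=\lambda(z_1^2-z_2^2),\qquad\lambda>0.$$
Let $\tau$ be the reflection equal to $1$ on $V$ and to $-1$ on $V^\perp$. For small $\varepsilon>0$, both
$$\Sigma_\varepsilon=I(e_3+\varepsilon^{-1}\Sigma_*)\quad\text{and}\quad\tau\Sigma_\varepsilon$$
belong to $\mathcal M_p$. It suffices to prove
$$\tfrac12\big[\mathcal K_R(\Sigma_\varepsilon)+\mathcal K_R(\tau\Sigma_\varepsilon)\big]=\kappa+\tfrac23\lambda(b_2-b_1)\varepsilon+o(\varepsilon). \tag{11}$$

*Step 1: parametrization.* Fix a small $\sigma>0$. The part of $\Sigma_*$ outside the graph over $\{|z|\le\sigma\}$ is mapped into the ball of radius $C\varepsilon$ about $0$. Its image has area $O(\varepsilon^2)$ and bounded $\int|A|^2$. By (6), it contributes $O(\varepsilon^2)$ to all integrals below.

The rest of $\Sigma_\varepsilon$ is parametrized by
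$$F_\varepsilon(z)=I\big(z+e_3+\varepsilon^{-1}v(\varepsilon z)\big),\qquad|z|\le\sigma/\varepsilon.$$
The map $F_0(z)=I(z+e_3)$ parametrizes $S\setminus\{0\}$, where $S\subset V$ is the sphere with centre $e_3/2$ and radius $1/2$. Put $r=|F_0|=(1+|z|^2)^{-1/2}$. The metric of $S$ is $r^4|dz|^2$, and its outer normal is $\nu=r^2(2z,1-|z|^2)$.

Regard $F_\varepsilon$ as a map on $S$ minus a cap of radius comparable to $\varepsilon$. On its domain $\varepsilon/r\le2\sigma$. We have $|D^jI(y)|\le C_j|y|^{-1-j}$ for all $j$, and
$$\big|D^j\big(\varepsilon^{-1}v(\varepsilon z)-\varepsilon P(z)\big)\big|\le C\varepsilon^2|z|^{3-j},\qquad j\le 2.$$
Taylor's formula therefore gives, with derivatives taken on $S$ and $j\le2$,
$$F_\varepsilon=F_0+\varepsilon\Phi+E_\varepsilon,\qquad|\nabla^j\Phi|\le Cr^{-j},\qquad|\nabla^jE_\varepsilon|\le C\varepsilon^2r^{-1-j}. \tag{12}$$
Here $\Phi=DI(z+e_3)P(z)$ is normal to $S$, and
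$$\varphi:=\langle\Phi,\nu\rangle=-\lambda r^2(z_1^2-z_2^2).$$
In particular $|\Sigma_\varepsilon|\to\pi$.

*Step 2: the contribution of $R'$.* For $t\in[-1,1]$ put $F^t=\pi_VF_\varepsilon+t\pi_{V^\perp}F_\varepsilon$. At a fixed point of $S$, let $\psi(t)$ be the product of $q_{R'}$ and the area density of $F^t$.

By (5) and the homogeneity of $h_{R'}$, this is a smooth function of $(F^t/r,\nabla F^t,r\nabla^2F^t)$. By (12), if $\sigma$ is small, this triple stays in a compact set on which $\nabla F^t$ has rank two. The triple is affine in $t$, with derivative $O(\varepsilon/r)$. Hence $|\psi''|\le C\varepsilon^2/r^2$.

Also $\psi(0)=0$, because for $t=0$ the surface lies in $V$ and $R'|_V=0$. So $|\psi(1)+\psi(-1)|\le C\varepsilon^2/r^2$. Integrating,
$$\int_{\Sigma_\varepsilon}q_{R'}+\int_{\tau\Sigma_\varepsilon}q_{R'}=O(\varepsilon^2|\log\varepsilon|).$$

*Step 3: the contribution of $B$.* The integrand of $J(\Sigma)=\int_\Sigma\operatorname{tr}_TB$ is a smooth function of the first derivatives of a parametrization, and $J(S)=0$. By (12),
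$$J(\Sigma_\varepsilon)=J(\tau\Sigma_\varepsilon)=\varepsilon\,J'(S)[\Phi]+O(\varepsilon^2|\log\varepsilon|).$$
Since $J$ is $\tau$-invariant, the $V^\perp$-component of $\Phi$ does not contribute to the first variation.

In $V$ we have $\operatorname{tr}_TB=-B(\nu,\nu)$. Under the variation $\varphi\nu$, the normal changes by $-\nabla\varphi$ and the area element by $4\varphi\,d\mu$. Moreover $\operatorname{div}_S(B\nu)^\top=-6B(\nu,\nu)$. As $\varphi\in W^{1,1}(S)$, we may integrate by parts:
$$J'(S)[\Phi]=\int_S\big(2B(\nu,\nabla\varphi)-4B(\nu,\nu)\varphi\big)=8\int_SB(\nu,\nu)\varphi.$$
Inserting the formulas for $\nu$ and $\varphi$ gives
$$J'(S)[\Phi]=16\lambda(b_2-b_1)\int_{\mathbb R^2}\frac{(z_1^2-z_2^2)^2}{(1+|z|^2)^5}\,dz=\frac{2\pi}3\lambda(b_2-b_1).$$
Together with Step 2 and Lemma 10, this proves (11). ∎

## 6. Proofs of Theorems 2 and 1

**Proof of Theorem 2.** Part (b) follows from Lemma 10 and Proposition 11.

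Let $a_k\to0$, and let $f_k$ have genus $p$, area $a_k$ and $W(f_k)\le w_p(a_k)+a_k^2$. By (9), Proposition 7 applies. Put $\phi_k=a_k^{-1/2}\exp_{x_k}^{-1}f_k$. By (7),
$$W(f_k)\ge\beta_p+a_k\int_{\phi_k}q_{R_{x_k}}-Ca_k^{3/2}. \tag{13}$$
With (9) and (2), this shows that $\omega$ has total mass $\beta_p$.

In both cases of Proposition 7 we have $W_e(F)+m\ge\beta_p$. Therefore
$$\omega=\omega_F+m\delta_0. \tag{14}$$
By Lemma 5, the image $\Sigma_\infty$ of $F$ belongs to $\mathcal M_p$ in case (i), and to $\mathcal M_0$ in case (ii).

We claim that
$$\int_{\phi_k}q_{R_{x_k}}\longrightarrow\int_Fq_{R_x}=-\mathcal K_{R_x}(\Sigma_\infty). \tag{15}$$
Extend $R_x$ to $\mathbb R^N$ by orthogonal projection. The rescaled exponential maps taking $\phi_k$ to $F_k$ differ from the inclusions $T_{x_k}M\subset\mathbb R^N$ by $o(1)$ in $C^2$ on bounded sets. Since $\int|A|^2$ is bounded, we may replace the left side of (15) by $\int_{F_k}q_{R_x}$.

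Add $F^{-1}(0)$ to $Z'$, and define $X_\rho$ and $\Omega_{k,\rho}$ as before. By (14) and the injectivity of $F$,
$$\limsup_k W_e(F_k\circ\iota_k;X_\rho)\le\omega(F(X_\rho))=W_e(F;X_\rho).$$
So on $X_\rho$ the mean curvatures converge strongly in $L^2$, while the second fundamental forms converge weakly. Each term of (5) is linear in $H$ or bilinear in $(H,A)$. The integrals over $X_\rho$ therefore converge.

On the remainder, (6) and (14) give
$$\limsup_k\Big(\int_{\Omega_{k,\rho}}|q_{R_x}|\Big)^2\le C\lim_k\int_{\Omega_{k,\rho}}|F_k|^2|H_k|^2=C\int_{\Sigma'\setminus X_\rho}|F|^2|H|^2.$$
The atom in (14) does not appear because it sits at the origin. The right side tends to zero with $\rho$, which proves (15).

Combining (9), (13), (15) and part (b),
$$\theta_p\le\liminf\frac{\beta_p-w_p(a_k)}{a_k}\le\limsup\frac{\beta_p-w_p(a_k)}{a_k}\le\mathcal K_{R_x}(\Sigma_\infty)\le\theta_p.$$
Every sequence $a_k\to0$ has a subsequence for which this holds, so (a) follows.

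If $\theta_p>\theta_0$, then by (a) the inequality (1) is strict for small $a$, and Corollary 8 gives minimizers. Case (ii) cannot occur above, since it would give $\mathcal K_{R_x}(\Sigma_\infty)\le\theta_0$. For $p=0$, existence is Corollary 8 and case (ii) does not arise. Taking the $f_k$ to be minimizers proves (c). ∎

**End of the proof of Theorem 1.** Part (a) follows from Theorem 2(b) and (c). It remains to prove genericity.

For $V\in\mathcal G$, let $B_V$ be the trace-free symmetric endomorphism of $V$ with $K(T)=\kappa(V)+\operatorname{tr}_TB_V$. Let $\mathcal U$ be the set of metrics with $B_V\ne0$ at every maximum point of $\kappa$. These metrics satisfy $(*)$, and $\mathcal U$ is $C^2$-open because $\mathcal G$ is compact.

For the metric $e^{2u}g$, consider $\Xi_u=(d\kappa,B)$. It is a section of a fixed vector bundle over $\mathcal G$ of rank $\dim\mathcal G+5$. The linearizations at $u=0$ are
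$$\dot\kappa=-2u\kappa-\tfrac23\operatorname{tr}_V\nabla^2u,\qquad\dot B=-2uB-(\nabla^2u|_V)^\circ.$$
Fix $V\subset T_xM$, and normal coordinates at $x$ with $V=\operatorname{span}(e_1,e_2,e_3)$. At the point $V$ we have the following.

- Homogeneous cubic polynomials $u$ vary the horizontal part of $d\kappa$ arbitrarily, and nothing else.
- Combinations of $y_iy_j$ with $i\le3<j$ vary the vertical part of $d\kappa$ arbitrarily, and leave $B$ fixed.
- Trace-free quadratic forms on $V$ vary $B$ arbitrarily.

So the linearization of $u\mapsto\Xi_u(V)$ is onto. By compactness, there is a finite-dimensional space $E\subset C^\infty(M)$ on which it is onto for all $V$, and this persists for small $u\in E$.

For small $u$, the zero set of $(u,V)\mapsto\Xi_u(V)$ is then a manifold of dimension $\dim E-5$. Its projection to $E$ has measure zero. Hence $e^{2u}g\in\mathcal U$ for almost every small $u\in E$. ∎

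## 7. Dimension three

Let $n=3$. Then $K(T)=\frac12\mathrm{Sc}-\mathrm{Ric}(\nu,\nu)$, so Lemma 10 gives
$$\mathcal K_R(\Sigma)=\tfrac12\mathrm{Sc}-\langle\mathrm{Ric},\mathcal N(\Sigma)\rangle,\qquad \mathcal N(\Sigma)=\frac1{|\Sigma|}\int_\Sigma\nu\otimes\nu. \tag{16}$$
By Marques and Neves [MN], $\beta_1=2\pi^2$, and $\mathcal M_1$ consists of the compact Möbius images of the torus of revolution with ratio of radii $\sqrt2$.

**Lemma 12.** *Let $\Sigma\in\mathcal M_1$.*

*(a) If $\Sigma$ is a torus of revolution with unit axis $e$, then $\mathcal N=\frac14(\mathrm{Id}+e\otimes e)$. Otherwise $\mathcal N-\frac14\mathrm{Id}$ is positive definite.*

*(b) $|\Sigma|<\pi(\operatorname{diam}\Sigma)^2$.*

*Proof.* The surface is a ring cyclide of Dupin, so up to similarity it has the following classical parametrization [CDH]. There are $0\le c<d<1$ such that, with $b^2=1-c^2$, $s=\cos u\cos v$ and $D=1-cs$,
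$$X=(\cos u,\,b\sin u,\,0)+(d-c\cos u)\nu,\qquad\nu=D^{-1}(c-s,\,-b\sin u\cos v,\,-b\sin v).$$
Here $\nu$ is the unit normal, and
$$d\mu=b^2D^{-2}(1-d\cos v)(d-c\cos u)\,du\,dv.$$
The tori of revolution are those with $c=0$.

By reflection symmetry $\mathcal N$ is diagonal. The shift $(u,v)\mapsto(u+\pi,v+\pi)$ preserves $s$ and each $\nu_i^2$. So in the integrals of $1$ and $\nu_i^2$ we may replace $d\mu$ by $b^2d\,(1+cs)D^{-2}du\,dv$.

Let $m_j=4^{-j}\binom{2j}j$ be the mean of $\cos^{2j}$. The mean of $\sin^2\cos^{2j}$ is $m_j/(2j+2)$. We use the series
$$\frac{1+t}{(1-t)^2}=\sum_i(2i+1)t^i,\qquad\frac{1+t}{(1-t)^4}=\sum_i\frac{(i+1)(i+2)(2i+3)}6t^i.$$
They give
$$|\Sigma|=4\pi^2b^2d\sum_j t_jc^{2j},\qquad\int\nu_2^2=4\pi^2b^4d\sum_j y_jc^{2j},\qquad\int\nu_3^2=4\pi^2b^4d\sum_j z_jc^{2j},$$
where
$$t_j=(4j+1)m_j^2,\qquad z_j=\tfrac16(2j+1)(4j+3)m_j^2,\qquad y_j=\tfrac{2j+1}{2j+2}z_j.$$

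Set $y_{-1}=z_{-1}=0$. From $m_{j-1}=\frac{2j}{2j-1}m_j$ we get
$$\xi_j:=\frac{y_j-y_{j-1}}{t_j}=\frac13-\frac1{12(j+1)(4j+1)},$$
$$\zeta_j:=\frac{z_j-z_{j-1}}{t_j}=\frac13-\frac1{6(2j-1)(4j+1)}.$$
Since $b^2=1-c^2$, the matrix $\mathcal N$ is the average of the matrices $\operatorname{diag}(1-\xi_j-\zeta_j,\xi_j,\zeta_j)$ with weights $t_jc^{2j}$. For $j=0$ this matrix is $\operatorname{diag}(\frac14,\frac14,\frac12)$. For $j\ge1$ we have $\xi_j,\zeta_j\in(\frac14,\frac13)$, so all three entries exceed $\frac14$. This proves (a).

Next,
$$\frac{t_{j+1}}{t_j}=1+\frac1{(4j+1)(2j+2)^2}>1,$$
and $t_j\to4/\pi$ by Wallis' formula. Hence $|\Sigma|<16\pi d\le4\pi(1+d)^2$. The points $X(0,\pi)$ and $X(\pi,\pi)$ are at distance $2(1+d)$, which proves (b). ∎

**Proof of Theorem 3.** By (16),
$$\mathcal K_R=\tfrac14\mathrm{Sc}-\langle\mathrm{Ric},\mathcal N-\tfrac14\mathrm{Id}\rangle.$$
On $\mathcal M_1$, the matrix $\mathcal N-\frac14\mathrm{Id}$ is nonnegative with trace $\frac14$. So $\mathcal K_R\le\frac14(\mathrm{Sc}-\lambda_1)$, with equality exactly when the range of this matrix lies in the $\lambda_1$-eigenspace. Equality holds for tori of revolution with axis in that eigenspace. This proves (a).

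The hypothesis of (b) says that $\theta_1>\theta_0=\frac16\max\mathrm{Sc}$. It forces $\mathrm{Ric}$ not to be a multiple of $g$ at the maxima of $\mathrm{Sc}-\lambda_1$. At such points, by Lemma 12(a), the tori just described are the only maximizers. Now apply Theorem 2(c).

For (c), suppose first that $\mathrm{Sc}$ is constant. Either $(*)$ holds or $g$ has constant curvature. In the latter case small surfaces of bounded energy lie in conformal charts, where $W=W_e-Ka$ by (3). Suitably scaled elements of $\mathcal M_p$ are then minimizers.

Finally, suppose $w_p(a_k)$ is not attained for some $a_k\to0$. By Theorems 1(b) and 2(c), a sequence of totally umbilic spheres shrinks to a maximum point $x$ of $\mathrm{Sc}$. On such a sphere, the Codazzi equation shows that the one-form $\mathrm{Ric}(\nu,\cdot)|_T$ is exact. Take its exterior derivative. The terms containing $A$ cancel by umbilicity, leaving
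$$(\nabla_{e_1}\mathrm{Ric})(e_2,\nu)-(\nabla_{e_2}\mathrm{Ric})(e_1,\nu)=0.$$
That is, the symmetric Cotton–York tensor vanishes on $(\nu,\nu)$. In normal coordinates at $x$, the Gauss map of each sphere is onto. Passing to the limit, the Cotton tensor vanishes at $x$. ∎

## 8. Nonexistence: proof of Theorem 4

**Bumps.** A small ball of constant curvature $c<0$ has the metric
$$\frac{dt^2}{1-ct^2}+t^2g_{S^2},\qquad t<2r.$$
Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,1]$, $\chi<1$ on $(1,\infty)$, and $\chi=0$ on $[3/2,\infty)$. For $c<c'<0$, replace $c$ in the metric by
$$\ell(t)=c+(c'-c)\chi(t/r).$$
We call this a *bump of radius $r$*, and $\{t\le r\}$ its *core*.

The new metric is rotationally symmetric, hence locally conformally flat. Its sectional curvatures lie between $\ell+t\ell'/2$ and $\ell$. They equal $c'$ on the core and are less than $c'$ outside it. The change of metric tends to zero in $C^\infty$ as $c'\to c$.

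**The metric.** Start with the hyperbolic metric $g_0$, a small closed ball $D_0$, and $c_0=-1$. Suppose $g_k$ has $K\le c_k$ everywhere and $K=c_k$ on a ball $D_k$.

Choose two distinct interior points of $D_k$. Choose $r_k<2^{-k}$ so small that their distances from each other and from $\partial D_k$ exceed $10\sqrt{r_k}$. Insert two bumps, both with $c'=c_{k+1}$:

- one of radius $r_k$ at the first point, with core $B_k$;
- one of radius $r_k^2$ at the second point, with core $D_{k+1}$.

This defines $g_{k+1}$. Choose the increments $c_{k+1}-c_k>0$ so small that each is at most half the previous one, that $c_k\uparrow c_\infty<0$, and that $g_k$ converges in $C^\infty$ to a metric $g$ as close to $g_0$ as we wish.

The metric $g$ has vanishing Cotton tensor, so it is locally conformally flat. It satisfies $K\le c_\infty$, and it equals $g_{k+1}$ outside $D_{k+1}$.

**No minimizer.** Put $a_k=4\pi r_k^2$. The sphere $\partial B_k$ has area $a_k$ and energy $4\pi-c_{k+1}a_k$. By Proposition 9,
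$$w_1(a_k)\le2\pi^2-c_{k+1}a_k.$$
Suppose $k$ is large and a torus $\Sigma$ attains $w_1(a_k)$. By (2) and (F2), its diameter is at most $Cr_k$, so it lies in a conformal chart. Let $\Sigma_0\subset\mathbb R^3$ be its image. By (3) and [MN],
$$\int_\Sigma K(T)\,d\mu-c_{k+1}a_k\ \ge\ W_e(\Sigma_0)-2\pi^2\ \ge\ 0. \tag{17}$$

Suppose $\Sigma$ meets $D_{k+1}$. Then it stays in $D_k$ and misses the first bump. By (F2), its area in the second bump is $O(r_k^4)$. The mean of $K(T)$ over $\Sigma$ is therefore at most
$$c_k+Cr_k^2(c_\infty-c_k)\le c_k+2Cr_k^2(c_{k+1}-c_k)<c_{k+1}.$$
This contradicts (17).

So $\Sigma$ misses $D_{k+1}$. Then $K(T)\le c_{k+1}$ along $\Sigma$, with equality only in $B_k$. By (17), $\Sigma\subset B_k$ and $W_e(\Sigma_0)=2\pi^2$.

In the Poincaré model, $B_k$ is a Euclidean ball $\{|y|\le\varrho\}$ with metric $\psi(|y|)^2\delta$, where $\psi$ is increasing. In this chart $\Sigma$ is an element of $\mathcal M_1$ of diameter at most $2\varrho$. By Lemma 12(b),
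$$a_k=|\Sigma|_g\le\psi(\varrho)^2|\Sigma|_\delta<4\pi\varrho^2\psi(\varrho)^2=|\partial B_k|_g=a_k.$$
This contradiction proves the theorem. ∎
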